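\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\id}{id}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}

\begin{document}

\title[Isoperimetric inequalities and negative Ricci curvature]{Isoperimetric inequalities in manifolds of negative Ricci curvature and graphs}
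\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez showed that a graph detects the Cheeger isoperimetric inequality of a hyperbolic Riemann surface, even with injectivity radius zero, provided that the surface satisfies a regularity condition.
We prove such a theorem, with no regularity condition, for all complete manifolds with bounded sectional curvature and Ricci curvature at most $-\lambda<0$. The graph is unweighted and lives on the thick part.
In pinched negative curvature and dimension at least three, the two Cheeger constants are comparable.
As an application, the isoperimetric inequality depends only on the quasi-isometry class of the thick part.
\end{abstract}

\maketitle

\section{Introduction}

Under a lower bound on the Ricci curvature, the linear isoperimetric inequality is equivalent to the positivity of the bottom of the spectrum (see \cite{Bu}). It is therefore useful to know when this inequality can be decided on a graph.

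All manifolds here are connected and have dimension $n\ge2$. The \emph{Cheeger constants} of a complete Riemannian manifold $M$ and of a graph $\G$ are
\[
h(M)=\inf_\Omega\frac{\Vol_{n-1}(\p\Omega)}{\Vol(\Omega)},\qquad h(\G)=\inf_S\frac{|\p S|}{|S|}.
\]
Here $\Omega$ is a non-empty bounded open set, $S$ is a non-empty finite set of vertices, and $\p S$ consists of the vertices outside $S$ with a neighbor in $S$. A space has the \emph{linear isoperimetric inequality} (LII) if its Cheeger constant is positive. Graphs need not be connected. The \emph{thick part} of $M$ is $M_\e=\{x:\inj(x)\ge\e\}$.

Kanai \cite{K} proved that a manifold with Ricci curvature bounded below and positive injectivity radius has LII if and only if a net in it does. Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez \cite[Theorem 3.7]{MR} obtained a version for non-exceptional Riemann surfaces, with their metric of curvature $-1$ and arbitrary injectivity radius. They assume that the surface is \emph{regular}: in the boundary of every geodesic domain, the length of the long components controls the number of short ones. Regularity is necessary for LII, but their graph does not detect it, and it has to be checked on the surface.

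One can also dispense with the injectivity radius by discretizing the whole manifold and keeping the volumes of balls as weights. This was done by Coulhon and Saloff-Coste \cite{CS}, and recently for eigenvalues by Tiwari \cite{T}. The closest work we know in which the thin part is discarded is that of Hamenst\"adt \cite{H}; see also \cite{BCD,BP}. For finite volume, pinched negative curvature and $n\ge3$, she bounds the small eigenvalues of $M$ from below by those of the thick part. For hyperbolic $3$-manifolds she proves the reverse bound with a logarithmic loss.

We consider all complete manifolds whose sectional and Ricci curvatures satisfy
\begin{equation}\label{H}
|K|\le1,\qquad \Ric\le-\lambda<0 .
\end{equation}
Up to scaling, this class contains the non-exceptional Riemann surfaces, the manifolds of pinched negative curvature, and the locally symmetric manifolds of non-compact type. The sectional curvature may take both signs. Choose a maximal $1$-separated subset of $M_\e$, and let $\G_R$ be the graph obtained by joining two of its points when their distance in $M$ is at most $R$. Our main result, Theorem \ref{t:main}, says that for $\e\le\e_0(n,\lambda)$ and all $R\ge1$,
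\[
e^{-CR}\,h(\G_R)\le h(M)\le C\big(h(\G_R)+e^{-cR}\big),
\]
where $c,C>0$ depend only on $n,\lambda,\e$. Thus \emph{$M$ has LII if and only if some $\G_R$ has LII}. Both exponentials are needed, even for Riemann surfaces. It is part of the result that $M_\e$ is non-empty (Theorem \ref{t:thick}). Rong \cite{R} used Bochner's method to exclude collapse in negative Ricci curvature under a diameter bound; no such bound is needed here.

In pinched negative curvature and dimension $n\ge3$, we show that a fixed $R$ suffices and that $h(M)$ and $h(\G_R)$ are comparable (Theorem \ref{t:pinched}). The same holds for every Riemann surface if we add one weighted edge for each short geodesic (Theorem \ref{t:surf}). The last section gives an application to quasi-isometries and examples concerning the hypotheses.

The main step is to show that a random walk on $M$ drifts out of the thin part. For locally symmetric spaces, drift functions of this kind are due to Eskin and Margulis \cite{EM} and to Gelander, Levit and Margulis \cite{GLM}. We borrow from \cite{EMM,EM} the method of combining covolumes of different ranks, and from collapsing theory \cite{CFG} the approximation of short loops by Killing fields. The expansion that in those works comes from a semisimple group is supplied here by a Bochner inequality (Lemma \ref{l:bochner}).

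\section{Background and technical results}

The letters $c,C$ denote positive constants that depend only on $n$, $\lambda$ and, once it is fixed, $\e$. We write $a\asymp b$ if $ca\le b\le Ca$. We use the following standard facts about complete manifolds with $|K|\le1$.

\begin{itemize}
\item[(a)] (Bishop--Gromov.) A ball of radius $R\ge1$ has volume at most $e^{CR}$ and contains at most $e^{CR}$ points of a $c$-separated set. Concentric balls of fixed radii have comparable volumes.
\item[(b)] (See \cite[\S4]{CGT}.) A positive lower bound for either of $\inj(x)$ and $\Vol B(x,1)$ gives one for the other.
\item[(c)] (See \cite{Bu}, \cite[\S5.6]{SC}.) If $B$ is a ball of radius $R\ge1$ and $f_B$ is the mean of $f$ on $B$, then $\int_B|f-f_B|\le e^{CR}\int_{2B}|\nabla f|$.
\item[(d)] (Coarea.) $h(M)$ is the best constant in $h(M)\int f\le\int|\nabla f|$ for $0\le f\in C_c^\infty(M)$. The inequality extends to integrable $f\ge0$ of bounded variation. On a graph, $h(\G)\sum_pf(p)\le\sum_{pq}|f(p)-f(q)|$ for finitely supported $f\ge0$, where the last sum is over the edges.
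\end{itemize}

\begin{lemma}\label{l:smooth}
If $(M,g)$ is complete and satisfies \eqref{H}, there is a metric $g'$ with $cg\le g'\le Cg$ that satisfies \eqref{H} with some $\lambda'=\lambda'(n,\lambda)>0$ and has $|\nabla^j\Rm|\le C_j(n,\lambda)$ for all $j$.
\end{lemma}

\begin{proof}
By Shi's theorem \cite{Sh}, there is a Ricci flow $g_t$ starting at $g$ and defined for a time depending only on $n$, with $|\nabla^j\Rm|\le C_jt^{-j/2}$ for $j\ge0$ and $e^{-Ct}g\le g_t\le e^{Ct}g$. The reaction terms in the evolution equation of $\Ric$ are bounded. So the largest eigenvalue of $\Ric$ is a bounded viscosity subsolution of $(\p_t-\Delta)w=C$. By the maximum principle for complete flows of bounded curvature, it is at most $-\lambda+Ct$ (compare \cite{Ka}). Take $t$ small and rescale.
\end{proof}

We call a metric with these bounds \emph{smoothed}, and write $\lambda$ again for $\lambda'$. All metrics in the rest of this section are smoothed. Put $m=n+n^2$.

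Given $0<\eta\le1$, each point $y$ defines an inner product on the space of Killing fields:
\[
\langle Z,Z'\rangle_y=\langle Z(y),Z'(y)\rangle+\eta\,\langle\nabla Z(y),\nabla Z'(y)\rangle .
\]
The second term uses the Hilbert--Schmidt product. It keeps the form positive definite at the zeros of the fields. The next lemma is local and does not require completeness.

\begin{lemma}\label{l:bochner}
There are $\eta,L>0$, depending only on $n$ and $\lambda$, with the following property. Let $Z_1,\dots,Z_k$ be linearly independent, pairwise commuting Killing fields, and let
\[
F(y)=\frac1{2k}\log\det\big(\langle Z_i,Z_j\rangle_y\big).
\]
Then $\Delta F\ge\lambda/2$, $|\nabla F|\le L$ and $|\nabla^2F|+|\nabla^3F|\le C$.
\end{lemma}

\begin{proof}
Put $A_i=\nabla Z_i$ and $G_{ij}(y)=\langle Z_i,Z_j\rangle_y$. Each $A_i$ is skew, and
\[
\nabla_vA_i=R(v,Z_i),\qquad \Delta Z_i=-\Ric Z_i,\qquad A_iZ_j=A_jZ_i,
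\]
the last identity because the fields commute. Fix $y$. A constant change of basis adds a constant to $F$. So we may assume that $G(y)=I$ and that the vectors $Z_i(y)$ are mutually orthogonal. The first identity then bounds each derivative of $G$ at $y$ in terms of $n,\lambda,\eta$, which gives the derivative bounds for $F$ once $\eta$ is chosen.

We compute at $y$, with constants independent of $\eta$. Put $a_i=|Z_i|^2$ and $b_i=\eta|A_i|^2=1-a_i$. We have
\[
k\Delta F=\tfrac12\sum_i\Delta G_{ii}-\tfrac12\sum_{i,j}|\nabla G_{ij}|^2 .
\]
Since $|\Delta A_i|\le C(1+|A_i|)$,
\[
\tfrac12\Delta G_{ii}\ge\lambda a_i+|A_i|^2-C\sqrt\eta-Cb_i .
\]
Also $\nabla G_{ij}=-2A_iZ_j+O\big(\eta(|A_i|+|A_j|)\big)$, so
\[
\tfrac12|\nabla G_{ij}|^2\le2|A_iZ_j|^2+C(b_i+b_j).
\]

The expression $\langle A_iZ_j,Z_l\rangle$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. Thus $A_i$ maps the span of the $Z_j(y)$ into its orthogonal complement. Let $e_j=Z_j/|Z_j|$, with $e_j=0$ if $a_j=0$. Since $A_i$ is skew, it follows that $2\sum_j|A_ie_j|^2\le|A_i|^2$. Moreover,
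\[
2|A_iZ_j|^2=2|A_iZ_j|\,|A_jZ_i|\le a_i|A_ie_j|^2+a_j|A_je_i|^2 .
\]
Hence $2\sum_{i,j}|A_iZ_j|^2\le\sum_ia_i|A_i|^2$. As $(1-a_i)|A_i|^2=b_i^2/\eta$, we obtain
\[
k\Delta F\ge\sum_i\Big(\lambda+\frac{b_i^2}{\eta}-Cb_i-C\sqrt\eta\Big)\ge k\big(\lambda-C\sqrt\eta\big).
\]
Choose $\eta$ so that the last expression is at least $k\lambda/2$.
\end{proof}

Fix this $\eta$, and let $M$ be complete. Give $T_xM\oplus\operatorname{End}(T_xM)\cong\RR^m$ the norm $|(v,A)|^2=|v|^2+\eta|A|^2$. To a geodesic loop $\alpha:[0,1]\to M$ at $x$, with parallel transport $\Pi$, we assign the vector $(\alpha'(0),\Pi^{-1}-I)$. Let $\Lambda_x$ be the finite set of vectors assigned to the non-constant loops of length less than $1/4$, and put
\[
\s(x)=\min\big(\{1\}\cup\{|s|:s\in\Lambda_x\}\big).
\]

We recall the usual description of short loops \cite{BK,CGT}. Give $B(0,3)\subset T_xM$ the metric pulled back by $\exp_x$. It is uniformly equivalent to the Euclidean metric, and all its derivatives are bounded. For each $v$ with $|v|<1$ and $\exp_xv=x$, path lifting gives a unique local isometry $\g_v:B(0,2)\to B(0,3)$ with $\g_v(0)=v$ and $\exp_x\circ\g_v=\exp_x$. We call these maps \emph{deck maps}.

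Only the trivial deck map has a fixed point. Products and inverses of deck maps with small $v$ agree, on a slightly smaller ball, with deck maps. If $y,y'\in B(0,1/2)$ have the same image in $M$, then $y'=\g y$ for a unique deck map $\g$. For $|y|<1/4$, the loops defining $\Lambda_{\exp_xy}$ are the projections of the segments $[y,\g y]$ of length less than $1/4$ with $\g\ne\id$. We write $s_\g(y)$ for the corresponding vector.

Convergence of closed sets will always mean Chabauty convergence: every point of the limit is a limit of points of the sets, and every accumulation point of such points belongs to the limit.

\begin{lemma}\label{l:loops}
\begin{enumerate}
\item If $d(x,x')<1/4$, then $\s(x')\asymp\s(x)$.
\item A positive lower bound for either of $\s(x)$ and $\Vol B(x,1)$ gives one for the other.
\item Let $x_i\in M_i$, where the $M_i$ have the same bounds, and suppose that $\s_i=\s(x_i)\to0$. Identify $T_{x_i}M_i$ with $\RR^n$. Along a subsequence, the pulled-back metrics converge smoothly on $B(0,2)$. The limit has a non-zero discrete additive group $\cL$ of pairwise commuting Killing fields such that, for every $|y|<1/4$,
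\[
\s_i^{-1}\Lambda_{\exp_{x_i}y}\longrightarrow\big\{(Z(y),\nabla Z(y)):Z\in\cL\setminus\{0\}\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write a deck map in linear coordinates as $\g=\id+W$. If $\Theta$ denotes the Christoffel symbols, then
\[
\p^2\g=\p\g\cdot\Theta(y)-\Theta(\g y)(\p\g,\p\g).
\]
Since $\p\g$ is bounded, $|\p^2W|\le C(|W|+|\p W|)$. Gronwall's inequality and differentiation give, for every $y$ and $j$,
\begin{equation}\label{e:gron}
\|W\|_{C^j(B(0,2))}\le C_j\big(|W(y)|+|\p W(y)|\big).
\end{equation}
Parallel transport from $y$ to $\g y$ is $I-\Theta(W,\cdot)+O(|W|^2)$. Hence, whenever $s_\g(y)$ is defined,
\begin{equation}\label{e:jet}
|s_\g(y)|\asymp\|W\|_{C^1},\qquad s_\g(y)=(W(y),\nabla W(y))+O(\|W\|_{C^1}^2).
\end{equation}
This gives $\s(x')\le C\s(x)$ when $\s(x)$ is small. Otherwise that inequality is trivial, and (1) follows by symmetry.

We have $\s(x)\ge\min\{1,2\inj(x)\}$, so (b) gives one half of (2). For the other half, apply \eqref{e:jet} to $\g^{-1}\g'$. It shows that the $1$-jets at $0$ of distinct deck maps with $|v|<1/10$ are $c\s(x)$-separated. So there are at most $C\s(x)^{-m}$ such maps. This number bounds the multiplicity of $\exp_x$ on $B(0,1/20)$, whence $\Vol B(x,1)\ge c\s(x)^m$.

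For (3), pass to a subsequence along which the metrics converge, and so do the sets of $1$-jets at $0$ of the fields $W/\s_i$. By \eqref{e:gron}, a sequence $W_i/\s_i$ with bounded $1$-jets at one point subconverges smoothly. Dividing the isometry equation by $\s_i$ shows that the limit is a Killing field. Let $\cL$ be the set of these limits. The asserted convergence follows from \eqref{e:gron} and \eqref{e:jet}. In particular, the least norm at $0$ of a non-zero element of $\cL$ is $1$.

Suppose that $W_i/\s_i\to Z$ and $W_i'/\s_i\to Z'$. In $C^1$ near $0$ we have
\[
\g_i\g_i'=\id+W_i+W_i'+\p W_i\cdot W_i'+O(\s_i^3),\qquad \g_i^{-1}=\id-W_i+O(\s_i^2).
\]
So $\cL$ is a group, and it is discrete. The commutator of $\g_i$ and $\g_i'$ is $\id+O(\s_i^2)$ in $C^1$. By \eqref{e:jet} and the definition of $\s_i$, it is the identity for large $i$. Dividing $\g_i\g_i'-\g_i'\g_i=0$ by $\s_i^2$ gives $[Z,Z']=0$.
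\end{proof}

For $0<r<1/4$, let $Qf(x)$ be the Lebesgue average of $f(\exp_xv)$ over $|v|\le r$.

\begin{proposition}\label{p:drift}
There are $r,\delta,\kappa,\s_0\in(0,1)$, depending only on $n$ and $\lambda$, such that every complete smoothed $M$ carries a Borel function $u\asymp\s^{-\delta}$ with
\[
Qu\le(1-\kappa)u\quad\text{on }\{\s<\s_0\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: definition of $u$.} For a discrete subgroup $\cA$ of a Euclidean space, let $|\cA|$ be its covolume in its span, with $|\{0\}|=1$. For a non-zero discrete subgroup $\cL\subset\RR^m$, put
\[
\mu_k=\min\{|\cA|^{1/k}:\cA\subset\cL,\ \operatorname{rank}\cA=k\},\qquad U_k=t^k\mu_k^{-\delta},\qquad U=\sum_{k=1}^mU_k,
\]
with $U_k=0$ if $k>\operatorname{rank}\cL$. The constants $\delta$ and $t>1$ are chosen in Step 2. Minkowski's theorem gives $\mu_k\ge c\mu_1$, so $U\asymp\mu_1^{-\delta}$.

The groups with $\mu_1=1$ form a compact space, and $U$ is continuous on it. Indeed, a subgroup of such a group with bounded covolume has a basis of bounded length, and bases pass to limits. Identifying $\cL$ with $\cL\setminus\{0\}$, we regard this space as a closed subset of the compact metrizable space of all closed subsets of $\{s\in\RR^m:|s|\ge1\}$. By Tietze's theorem and averaging, $U$ extends to a continuous $O(m)$-invariant function $\Phi$ on the larger space, with values in $[c,C]$. Define
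\[
u(x)=\s(x)^{-\delta}\,\Phi\big(\s(x)^{-1}\Lambda_x\big).
\]

\emph{Step 2: the inequality in the limit.} Let $\cL$ be as in Lemma \ref{l:loops}(3). The inner products $\langle\ ,\ \rangle_y$ make $|\cA|$, $\mu_k$, $U_k$ and $U$ into functions of $y$. We claim that, for suitable constants,
\begin{equation}\label{e:limit}
QU(0)\le(1-2\kappa)U(0).
\end{equation}

Take $L\ge1$ in Lemma \ref{l:bochner}, and $\delta=\min\{1/2,\lambda/(4L^2)\}$. If $\cA\subset\cL$ has rank $k$, then $\psi=|\cA|^{-\delta/k}=e^{-\delta F}$ satisfies
\[
\Delta\psi=(-\delta\Delta F+\delta^2|\nabla F|^2)\psi\le-\tfrac14\delta\lambda\psi .
\]
Taylor's formula in normal coordinates gives
\[
Q\psi(0)=\psi(0)+\frac{r^2}{2(n+2)}\Delta\psi(0)+O(r^3\psi(0)).
\]
We can therefore fix $r$ and $\kappa$, independently of $t$, so that $Q\psi(0)\le(1-3\kappa)\psi(0)$.

Let $\cA$ realize $\mu_k(0)$. If it realizes $\mu_k(y)$ for all $|y|\le r$, then
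\[
QU_k(0)\le(1-3\kappa)U_k(0).
\]
Otherwise some $\cB\ne\cA$ realizes $\mu_k(y)$ at such a point. Since $|\nabla F|\le L$, we have $|\cB|^{1/k}\le e^{2Lr}\mu_k$ at $0$. Minimizers are primitive subgroups, so $\cA\cap\cB$ and $\cA+\cB$ have ranks $k-j$ and $k+j$ for some $j\ge1$. The inequality $|\cA\cap\cB|\,|\cA+\cB|\le|\cA|\,|\cB|$ (see \cite[\S5]{EMM}) gives, at $0$,
\[
\mu_{k-j}^{k-j}\,\mu_{k+j}^{k+j}\le(e^{2Lr}\mu_k)^{2k},
\]
where the first factor is omitted if $j=k$. Now use $\mu_l^{-\delta}\le t^{-l}U$ and $(k-j)^2+(k+j)^2=2k^2+2j^2$. We get $U_k(0)\le e^{2\delta Lr}t^{-j^2/k}U(0)$, and hence
\[
QU_k(0)\le e^{3\delta Lr}t^{-1/m}U(0).
\]
Choose $t$ so that $me^{3\delta Lr}t^{-1/m}\le\kappa$. Summing over $k$ proves \eqref{e:limit}.

\emph{Step 3: conclusion.} If no $\s_0$ works, there are points $x_i\in M_i$ with $\s_i\to0$ and $Qu(x_i)>(1-\kappa)u(x_i)$. By Lemma \ref{l:loops}(3) and the continuity of $\Phi$, a subsequence satisfies $\s_i^\delta u(\exp_{x_i}y)\to U(y)$ for every $|y|\le r$. The convergence is bounded by Lemma \ref{l:loops}(1). Thus $QU(0)\ge(1-\kappa)U(0)$, contradicting \eqref{e:limit}.
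\end{proof}

\section{Manifolds and graphs}

We first record two consequences of the reversibility of $Q$ on a complete smoothed manifold. The geodesic flow and the map $v\mapsto-v$ preserve the Liouville measure. So the measure $d\nu=dx\,Q(x,dy)$ on $M\times M$ is symmetric. Put
\[
\cE(f)=\iint|f(x)-f(y)|\,d\nu .
\]

\begin{lemma}\label{l:energy}
If $f\in C_c^\infty(M)$, then $\cE(f)\le r\int|\nabla f|$. If $f\ge0$ is bounded, Borel and integrable, then $h(M)\int f\le C\cE(f)$.
\end{lemma}

\begin{proof}
For the first claim, integrate $|\nabla f|$ along geodesics and use the invariance of the Liouville measure.

For the second, let $\tilde f(x)=\int f(\exp_xv)\chi(v)\,dv$, where $\chi$ is a smooth radial probability density supported in $|v|<r$. The same invariance gives $\int\tilde f=\int f$. For $z$ near $0\in T_xM$ we can write
\[
\tilde f(\exp_xz)=\int_{|y|<r}f(\exp_xy)\,k(z,y)\,dy,
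\]
where $k$ is smooth, $|\p_zk|\le C$ and $\int k(z,y)\,dy=1$. Subtracting the constant $f(x)$ and differentiating gives $|\nabla\tilde f(x)|\le C\int|f(y)-f(x)|\,Q(x,dy)$. Now apply (d) to $\tilde f$.
\end{proof}

Let $(X_j)$ be the Markov chain with kernel $Q$. Let $T$ be a Borel set with $\{\s\ge\s_0\}\subset T\subset\{\s\ge c\}$. Denote by $\tau$ and $\tau^+$ the first times $j\ge0$ and $j\ge1$, respectively, at which $X_j\in T$.

\begin{lemma}\label{l:return}
The time $\tau$ is almost surely finite from every starting point, and $\PP_z(\tau^+>j)\le C(1-\kappa)^j$ for $z\in T$. If $A\subset T$ is Borel and $H(x)=\PP_x(X_\tau\in A)$, then
\[
\int H\le C\Vol(A),\qquad \cE(H)\le2\sum_{l\ge1}l\,w_l,
\]
where
\[
w_l=\int_A\PP_z(\tau^+=l,\ X_l\notin A)\,dz=\int_{T\setminus A}\PP_z(\tau^+=l,\ X_l\in A)\,dz .
\]
\end{lemma}

\begin{proof}
Proposition \ref{p:drift} gives $\EE_x[u(X_j);\tau>j]\le(1-\kappa)^ju(x)$. Since $u\ge c$ everywhere and $Qu\le C$ on $T$, the first two claims follow.

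Reversing paths shows that the two expressions for $w_l$ agree. It also gives
\[
\int H=\sum_{j\ge0}\int\PP_x(\tau=j,\ X_j\in A)\,dx=\sum_{j\ge0}\int_A\PP_z(\tau^+>j)\,dz\le C\Vol(A).
\]

Finally, $|a-b|\le a(1-b)+b(1-a)$ for $a,b\in[0,1]$, so $\cE(H)\le2\iint H(x)(1-H(y))\,d\nu$. Join a reversed path from $x$, the step from $x$ to $y$, and a path from $y$. By reversibility,
\[
\iint\PP_x(\tau=i,\ X_i\in A)\,\PP_y(\tau=j,\ X_j\notin A)\,d\nu=w_{i+j+1}.
\]
Sum over $i,j\ge0$; each $l$ occurs $l$ times.
\end{proof}

\begin{theorem}\label{t:thick}
There is $\e_0=\e_0(n,\lambda)>0$ such that every complete manifold satisfying \eqref{H} has $\Vol(M)\le C\Vol(M_{\e_0})$. In particular, $M_{\e_0}\ne\emptyset$ and $\Vol(M)\ge c$.
\end{theorem}

\begin{proof}
Define $\s$ using the metric $g'$ of Lemma \ref{l:smooth}. By Lemma \ref{l:loops}(2), (a) and (b), there is $\e_0$ such that $\{\s\ge\s_0\}\subset M_{\e_0}$, where the thick part refers to $g$. Apply Lemma \ref{l:return} with $A=T=\{\s\ge\s_0\}$, for which $H=1$.
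\end{proof}

Fix $0<\e\le\e_0$ and a maximal $1$-separated set $P\subset M_\e$. As in the introduction, $\G_R$ has vertex set $P$, and $pq$ is an edge when $0<d(p,q)\le R$. By (a), its degrees are at most $e^{CR}$.

\begin{theorem}\label{t:main}
Let $M$ be a complete manifold satisfying \eqref{H}, and let $0<\e\le\e_0$. There are $c,C>0$, depending only on $n,\lambda,\e$, such that for every $R\ge1$,
\[
e^{-CR}\,h(\G_R)\le h(M)\le C\big(h(\G_R)+e^{-cR}\big).
\]
In particular, $M$ has LII if and only if $\G_R$ has LII for some $R$.
\end{theorem}

\begin{proof}
We keep $P$ and $\G_R$, but measure everything in the smoothed metric $g'$. This changes $h(M)$ by a bounded factor. The set $P$ is $c$-separated. Vertices at distance at most $cR$ are adjacent, and adjacent vertices are at distance at most $CR$. By (b) and Lemma \ref{l:loops}(2), we have $\s\ge c$ and $\Vol B(p,c)\ge c$ at every $p\in P$. There is also a constant $D\ge4$ such that
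\[
\{\s\ge\s_0\}\subset T:=\bigcup_{p\in P}B(p,D).
\]
Lemma \ref{l:loops}(1) gives $\s\ge c$ on $T$.

\emph{The lower bound.} Let $0\le f\in C_c^\infty(M)$ and $V=-\log u$. Then $|V(x)-V(y)|\le C$ for $d(x,y)\le r$. By Jensen's inequality, $QV-V\ge\kappa$ outside $T$. Hence
\[
\kappa\int f\le\int f\,(QV-V)+C\int_Tf .
\]
By the symmetry of $\nu$,
\[
\int f\,(QV-V)=\tfrac12\iint\big(f(x)-f(y)\big)\big(V(y)-V(x)\big)\,d\nu\le C\cE(f).
\]
Let $f_p$ be the mean of $f$ on $B(p,D)$. Lemma \ref{l:energy} now gives
\begin{equation}\label{e:hardy}
\int f\le C\int|\nabla f|+C\sum_{p\in P}f_p .
\end{equation}

If $pq$ is an edge, then $B(p,D)$ and $B(q,D)$ have volume at least $c$ and lie in $B=B(p,CR)$. By (c), $|f_p-f_q|\le e^{CR}\int_{2B}|\nabla f|$. By (a), a point lies in $2B$ for at most $e^{CR}$ edges. Therefore
\begin{equation}\label{e:edges}
h(\G_R)\sum_pf_p\le\sum_{pq}|f_p-f_q|\le e^{CR}\int|\nabla f| .
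\end{equation}
Since $h(\G_R)\le e^{CR}$, inequalities \eqref{e:hardy} and \eqref{e:edges} yield $h(\G_R)\int f\le e^{CR}\int|\nabla f|$. The lower bound follows from (d).

\emph{The upper bound.} Assign each point of $T$ to a nearest vertex. This gives a Borel partition of $T$ into cells $T_p$ with $B(p,c)\subset T_p\subset B(p,D)$. Given a finite set $S\subset P$, apply Lemma \ref{l:return} to $A=\bigcup_{p\in S}T_p$. The function $H$ is integrable and equals $1$ on $A$, so $\int H\ge c|S|$.

The first expression for $w_l$ gives $w_l\le C(1-\kappa)^l|S|$ for every $l$. If $lr+2D\le cR$, the integrand in the second expression vanishes outside the cells $T_q$ with $q\in\p S$. For these $l$ we thus have $w_l\le C(1-\kappa)^l|\p S|$. By Lemmas \ref{l:energy} and \ref{l:return},
\[
c\,h(M)\,|S|\le C\cE(H)\le C|\p S|+Ce^{-cR}|S| .
\]
Take the infimum over $S$.
\end{proof}

\begin{remark}
If $h(M)>0$, then $h(\G_R)\ge c\,h(M)$ for all $R\ge C\log(2+1/h(M))$. Non-exceptional Riemann surfaces satisfy \eqref{H} with $\lambda=1$, so the theorem applies to all of them, regular or not.
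\end{remark}

\section{Pinched negative curvature and LII}

In this section we remove the error term from Theorem \ref{t:main}. We work in the original metric. The radial description of the thin part is the one used in \cite{BCD,H}.

\begin{theorem}\label{t:pinched}
Let $M$ be complete, with $n\ge3$ and $-1\le K\le-a^2<0$. If $\e\le\e_1(n,a)$, there are $R$ and $C$, depending only on $n,a,\e$, such that
\[
C^{-1}h(\G_R)\le h(M)\le C\,h(\G_R).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, only the upper bound needs a proof. We use the Margulis lemma in the following form (see \cite[\S10]{BGS}, \cite{Bo}). There is $\mu=\mu(n,a)\le1$ such that each component of $\{\inj<\mu\}$ is the quotient by a subgroup $G\subset\pi_1(M)$ of the set where some non-trivial element of $G$ has displacement less than $2\mu$. On that set, all elements with displacement less than $2\mu$ belong to $G$. The group $G$ either translates along an axis, or fixes a point at infinity and its horospheres. Take $\e_1=\min\{\e_0,\mu/10\}$.

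Let $\rho$ be the distance to the axis or the Busemann function, respectively. It is $C^2$ away from the axis. Let $N$ be $\{\inj<\mu\}$ with the projections of the axes removed. The gradient flow of $\rho$ descends to a flow $\phi_t$, $t\ge0$, on $N$, which we follow until it leaves $N$. We need two properties of this flow.

First, suppose that $y=\phi_tx$. In the universal cover, project a segment $[y,\g y]$ of length $2\inj(y)$ onto the convex set $\{\rho\le\rho(x)\}$. The image joins $x$ to $\g x$. At distance $s$ from that set, the projection contracts lengths by a factor of at least $\cosh(as)$. Thus $\inj$ is non-decreasing along the flow, and $\inj(y)\ge\cosh(a(t-1))\inj(x)$ for $t\ge1$. So every flow line leaves $\{\inj<\e\}$, and it spends time at most $D=1+a^{-1}\operatorname{arccosh}4$ in $\{\e/2\le\inj\le2\e\}$.

Second, Hessian comparison shows that, for $w\perp\nabla\rho$, the length $|d\phi_tw|$ is non-decreasing in $t$ and is at least $\cosh(at)|w|$. Hence $\|d\phi_t\|$ is non-decreasing, and the Jacobian $J_t$ satisfies
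\begin{equation}\label{e:jac}
J_t\ge\cosh(at)^{n-1},\qquad \|d\phi_t\|\le\cosh(at)^{2-n}J_t .
\end{equation}

Let $R=D+3$ and let $S\subset P$ be finite. Choose Lipschitz cutoffs with values in $[0,1]$: $\chi_1$ vanishes on $[0,\e/2]$ and equals $1$ on $[3\e/4,\infty)$, while $\chi_2$ equals $1$ on $[0,\e]$ and vanishes on $[2\e,\infty)$. Put
\[
f=\chi_1(\inj)\min\{1,(2-d(\cdot,S))_+\},\qquad f_1=\chi_2(\inj)f .
\]
These functions are $C$-Lipschitz, since $\inj$ is $1$-Lipschitz. Define
\[
H=\max\Big\{f,\ \sup_{t\ge0}f_1\circ\phi_t\Big\}\ \text{ on }N,\qquad H=f\ \text{ on }\{\inj\ge2\e\}.
\]
The definitions agree on the overlap, and $H$ is locally Lipschitz off the projected axes. It equals $1$ on $B(p,\e/4)$ for $p\in S$, so $\int H\ge c|S|$. If $H(x)>0$, then either $d(x,S)<2$ or the flow line of $x$ spends time at least $\e$ within distance $3$ of $S$. So $H$ is integrable by \eqref{e:jac}.

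Suppose that $0<H(x)<1$ and that $H$ is differentiable at $x$. Let $x'=x$ if $x\in M_\e$, and otherwise let $x'$ be the first point of the flow line of $x$ in $M_\e$. Then $f(x')\le H(x)<1$. So a vertex $q$ with $d(q,x')<1$ is not in $S$. The value $H(x)$ is either $f(y)$ with $y=x$, or $f_1(y)$ with $y=\phi_tx$. In both cases $d(y,S)<2$ and $d(y,x')\le D$. Consequently $q\in\p S$ and $d(y,\p S)<D+1$.

In the first case $|\nabla H(x)|\le C$. In the second, $H-f_1\circ\phi_t$ has a minimum at $x$, so $|\nabla H(x)|\le C\|d\phi_t(x)\|$. Let $W$ be the $(D+2)$-neighborhood of $\p S$. In the second case $\phi_sx\in W\cap N$ for $t\le s\le t+\e$. Since $\nabla H=0$ almost everywhere on $\{H=0\}\cup\{H=1\}$, we conclude that, almost everywhere,
\[
|\nabla H(x)|\le C\,1_W(x)+C\int_{s\ge0}1_W(\phi_sx)\,\|d\phi_s(x)\|\,ds .
\]
Each $\phi_s$ is injective. Changing variables and using \eqref{e:jac} and $n\ge3$, we get
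\[
\int|\nabla H|\le C\Vol(W)\Big(1+\int_0^\infty\cosh(as)^{2-n}\,ds\Big)\le C|\p S| .
\]
The projected axes form a locally finite family of closed curves. They have codimension at least two and $H$ is bounded, so $H\in W^{1,1}(M)$. Now (d) gives $h(M)|S|\le C|\p S|$.
\end{proof}

In dimension two a short geodesic separates its collar, and its length has to be recorded. The use of these lengths as weights is classical in the study of small eigenvalues \cite{Bur}; see \cite{BDS} for related work on recurrence.

Let $X$ be a non-exceptional Riemann surface and fix $\e=\min\{\e_0(2,1),1/10\}$. By \cite[Lemmas 2.10--2.12 and 2.14]{MR}, each component of $X\setminus X_\e$ is a cusp collar or a collar $K_j$ of a simple closed geodesic $\g_j$. These components have area less than $4$ and boundary curves of length less than $2$. Their $2$-neighborhoods are pairwise disjoint collars.

Call a \emph{side} a cusp collar or one of the two halves of $K_j\setminus\g_j$. For each side $Y$, choose $p_Y\in P$ at distance less than $1$ from its outer boundary curve. Give the edges of $\G_4$ weight $1$. For each $j$, add an edge of weight $\operatorname{length}(\g_j)$ between the vertices chosen for the two halves of $K_j$. Let $\omega(S)$ be the total weight of the edges leaving $S$, and put $h^*=\inf_S\omega(S)/|S|$.

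\begin{theorem}\label{t:surf}
There is a universal constant $C$ such that $C^{-1}h^*\le h(X)\le Ch^*$ for every non-exceptional Riemann surface $X$.
\end{theorem}

\begin{proof}
By (a), each vertex is within distance $4$ of boundedly many sides. In particular $h^*\le C$.

For the lower bound, the metric is already smoothed, so we may use \eqref{e:hardy} and \eqref{e:edges} with $g'=g$. Let $pq$ be the edge added for $K_j$, and let $b$ be the width of $K_j$. In Fermi coordinates $(s,t)$ the area element is $\cosh t\,ds\,dt\ge ds\,dt$. For $b<t<b+1$ we may assume that $(s,t)\in B(p,D)$ and $(s,-t)\in B(q,D)$. Integrate the inequality
\[
|f_p-f_q|\le|f_p-f(s,t)|+\int_{-t}^t|\nabla f|(s,t')\,dt'+|f(s,-t)-f_q|
\]
over all $s$ and over $b<t<b+1$. By (c), $\operatorname{length}(\g_j)|f_p-f_q|$ is at most $C$ times the integral of $|\nabla f|$ over the union of $B(p,2D)$, $B(q,2D)$ and the $1$-neighborhood of $K_j$. These sets have bounded overlap as $j$ varies. Adding \eqref{e:edges} and using the weighted coarea formula, we get $h^*\sum_pf_p\le C\int|\nabla f|$. With \eqref{e:hardy}, this gives $h^*\le Ch(X)$.

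For the upper bound, let $S\subset P$ be finite. Put $H=\min\{1,(2-d(\cdot,S))_+\}$ on $X_\e$, and $H=1_S(p_Y)$ on each side $Y$. This function is integrable. Each set $B(p,1/2)\cap X_\e$ contains a ball of radius $1/4$, as one sees by moving $p$ radially away from a nearby collar, if there is one. So $\int H\ge c|S|$.

The gradient of $H$, and its jumps along the outer boundary curves, occur only within bounded distance of edges of $\G_4$ leaving $S$. Its jump along $\g_j$ contributes $\operatorname{length}(\g_j)$ exactly when the added edge leaves $S$. The total variation of $H$ is therefore at most $C\omega(S)$, and (d) finishes the proof.
\end{proof}

\begin{example}
For small $\ell$, glue pairs of pants whose boundary geodesics all have length $\ell$ along the trivalent tree, obtaining a surface $X_\ell$. Each pair of pants contains a non-empty cluster of vertices, of bounded size and diameter, which is connected in $\G_4$. Neighboring clusters are at distance $2\log(1/\ell)+O(1)$. Since the tree has LII, Theorem \ref{t:surf} gives $h(X_\ell)\asymp\ell$.

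For $R=2\log(1/\ell)-C$, the graph $\G_R$ has finite components, so $h(\G_R)=0$. For $R=2\log(1/\ell)+C$ we have $h(\G_R)\ge c$. In both cases $h(X_\ell)\asymp e^{-R/2}$. So neither exponential in Theorem \ref{t:main} can be replaced by a function that decays at a different order: the error term cannot be $o(e^{-R/2})$, and the factor in the lower bound must be $O(e^{-R/2})$. The example also shows that Theorem \ref{t:pinched} fails for $n=2$.
\end{example}

\section{Quasi-isometries and LII}

Quasi-isometries between Riemann surfaces of injectivity radius zero need not preserve LII \cite[Example 2.3]{CGPR}. Theorem \ref{t:main} says that $M$ has LII exactly when its thick part is non-amenable in the sense of Block and Weinberger \cite{BW}. The invariance of that notion gives the following form of Kanai's theorem.

\begin{theorem}\label{t:qi}
Let $M$ and $M'$ be complete manifolds satisfying \eqref{H}, possibly with different $n$ and $\lambda$. Let $\e$ and $\e'$ be as in Theorem \ref{t:main}. Suppose that $M_\e$ and $M'_{\e'}$, with the distances restricted from $M$ and $M'$, are quasi-isometric. Then $M$ has LII if and only if $M'$ does.
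\end{theorem}

\begin{proof}
There are quasi-inverse quasi-isometries $\varphi:P\to P'$ and $\psi:P'\to P$ between the vertex sets. By (a), both are at most $k$-to-one for some $k$. If $M$ has LII, then $h=h(\G_R)>0$ for some $R$. Choose $j$ with $(1+h)^j\ge2k^2$.

For a finite set $S'\subset P'$, at least $(1+h)^j|S'|/k$ vertices lie within distance $jR$ of $\psi(S')$. Their images under $\varphi$ form a set of at least $2|S'|$ points. This set lies within a distance $R'$ of $S'$, where $R'$ does not depend on $S'$. Thus $h(\G'_{R'})\ge1$, and $M'$ has LII. The converse is symmetric.
\end{proof}

\begin{example}
Theorem \ref{t:main} fails if either condition in \eqref{H} is weakened in the following ways.

(1) \emph{The condition $-1\le K<0$ is not enough.} Given $\e$, take $b<\e$ and the metric $dt^2+b^2(1+e^{-t})^2d\theta^2$ on $\RR\times\RR/\mathbb Z$. Its almost cylindrical end gives $h=0$. Its thick part is quasi-isometric to that of the punctured disk, which has LII. By the preceding argument, $\G_R$ has LII for large $R$.

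(2) \emph{Negative scalar curvature is not enough.} The product of the hyperbolic plane with a very short circle has LII and an empty thick part.

(3) \emph{The condition $K\le-1$ is not enough.} Take copies of a hyperbolic sphere with three cone points, and join them at the cone points along the trivalent tree. Use necks $dt^2+w(t)^2d\theta^2$, where $w$ is obtained by smoothing the corner of a multiple of $\sinh(|t|+s)$ so that $w''\ge w$. Let $s\to0$ at infinity in the tree. The boundary lengths of the pieces tend to zero, so $h=0$. For small $\e$ the thick part is quasi-isometric to the tree, so $\G_R$ has LII for large $R$.
\end{example}

\begin{remark}
The constants in Theorem \ref{t:main} come from a compactness argument and are not explicit. We do not know whether $|K|\le1$ can be replaced by a lower bound on the Ricci curvature, with the thick part defined by the volumes of unit balls. For $n\le3$ the two hypotheses are equivalent up to scaling, since $\Ric\le0$.
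\end{remark}

\end{document}
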